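\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\ue{u^{\varepsilon}}
\def\Fb{\overline F}
\def\ow{\overline w}
\def\uw{\underline w}
\def\hyp#1{{\bf (H#1)}}
\def\br#1{\langle #1\rangle}
\def\step#1{\smallskip\noindent{\bf #1.}}
\def\pf{\noindent{\bf Proof: }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}
\title{Sharp Homogenization Results for Non-Coercive Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\footnotesize
G. Barles proved that periodic Hamilton-Jacobi Equations homogenize for a class of Hamiltonians which are coercive in only part of the gradient, and applied this to equations with a $u/\e$-dependence. We treat both features together, for merely continuous Hamiltonians. We show that there are always two extremal ergodic constants, and that homogenization holds if and only if they agree. In particular it holds whenever the Cauchy problem has a comparison principle. We then determine the optimal rate of convergence. It is $\e^{1/3}t^{2/3}$ for Hamiltonians which are Lipschitz continuous in the gradient, and the same bound holds for many superlinear non-convex ones. For a modulus of continuity $\omega$ in the gradient and no $u/\e$-dependence, it is $\inf_\delta(\e\delta^{-2}+t\omega(\delta))$. In every dimension $N\geq2$ and for every $\omega$, a single Hamiltonian attains this rate for all small $\e$.}
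\end{abstract}

{\let\thefootnote\relax\footnotetext{{\it Key words and phrases:} homogenization, non-coercive Hamiltonians, ergodic problems, optimal rate of convergence, viscosity solutions.}}

\section*{Introduction}

The subject of this article is the behavior, as $\e\to0$, of the solutions of
\begin{equation}\label{Ee}
\ue_t+F(\e^{-1}X,\e^{-1}\ue,\e^{-1}t,D\ue)=0\quad\hbox{in }\R^N\times(0,+\infty),\qquad \ue(\cdot,0)=u_0 .
\end{equation}
Here $N=n+m$ with $n\geq1$ and $m\geq0$, and we write $X=(x,y)$ and $P=(p,q)$ in $\R^n\times\R^m$. The Hamiltonian $F(X,r,t,P)$ is periodic in $(X,r,t)$. It is coercive in $p$, but not necessarily in $q$, and no convexity is assumed. An example to keep in mind, with $m=1$, is
\begin{equation}\label{model}
F=a(x,t)(|p|^2-1)^2+b(x,y,t)|q|+g(x,r,t),
\end{equation}
where $a>0$, $b$ and $g$ are periodic and Lipschitz continuous. We want to know exactly when (\ref{Ee}) homogenizes, and how fast.

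Let us recall what is known. The coercive case $F=F(x,p)$ goes back to Lions, Papanicolaou \& Varadhan \cite{LPV}. Imbert \& Monneau \cite{IM} introduced the $\ue/\e$-dependence, for coercive Hamiltonians which are globally Lipschitz continuous in $p$. Our starting point is the paper of Barles \cite{B}, who homogenized (\ref{Ee}) when $F$ is independent of $r$ and, for $m=1$,
\begin{equation}\label{BH}
|D_yF|\leq C|q|,\qquad |D_tF|\leq C(1+|q|+|F|),\qquad |D_qF|\leq C,
\end{equation}
with a growth in $p$ which is at least linear if $F$ depends on $t$. By a level-set argument, he deduced a result for the $\ue/\e$-equation when $D_pF$ and $p\cdot D_pF-F$ are bounded. Superlinear $\ue/\e$-equations were treated much later by Mitake, Ni \& Tran \cite{MNT}, in the convex, time-independent case. Other non-coercive structures are studied by Cardaliaguet \cite{Ca} and by Bardi \& Terrone \cite{BT}.

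Concerning rates, Capuzzo-Dolcetta \& Ishii \cite{CDI} obtained $O(\e^{1/3})$ for coercive equations. Achdou \& Patrizi \cite{AP} obtained $O(e^T\e^{1/3})$ on $[0,T]$ for the $\ue/\e$-equation, under the restrictions of \cite{B}. Convexity improves the rate to $O(\e)$ (Tran \& Yu \cite{TY}, and \cite{MNT}). Without convexity, Cooperman \cite{Co} found errors of order $\e^{1/2}$. A recent work on coercive Lipschitz Hamiltonians $F(x,p)$, which we know through its description in \cite[Section 1]{LWZ} (it is reference [21] there), shows that the optimal rate is $\e^{1/2}$ for $N=1$. It also gives the lower bounds $\e^{1/3}|\log\e|^{-4/3}$ for $N=2$ and $\e^{1/3}$ for $N\geq3$.

Our first contribution is to remove all the regularity and growth assumptions from the ergodic problem. Of (\ref{BH}), we keep only the fact that $F$ does not depend on $y_i$ when $q_i=0$. Uniqueness may then fail, so we work with the maximal subsolution and the minimal supersolution issued from a plane. Each of them stays at a bounded distance from a moving plane (Theorem~\ref{thm:EP}), and (\ref{Ee}) homogenizes if and only if the two speeds agree (Theorem~\ref{thm:H}). This contains the qualitative homogenization theorems of \cite{B,IM,MNT}. For instance, every continuous, periodic, coercive $F(x,r,p)$ which is Lipschitz continuous in $r$ homogenizes.

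The second contribution is an error estimate for the full equation (\ref{Ee}) (Theorem~\ref{thm:R}). It reads $|\ue-u|\leq C\e^{1/3}t^{2/3}$ when $F$ is Lipschitz continuous in $P$, and also for superlinear Hamiltonians such as (\ref{model}). When $F$ is independent of $r$, it covers any modulus of continuity in $P$.

The third one is that this estimate is optimal for every modulus and every $N\geq2$, hence in all the dimensions covered by the non-coercive theorem of \cite{B} (Theorem~\ref{thm:O}). There is no logarithmic loss for $N=2$; to achieve this, we use a time-periodic Hamiltonian. For the $\ue/\e$-equation, the rate $\e^{1/3}$ is attained even by a real-analytic Hamiltonian (Theorem~\ref{thm:U}).

The plan is the following. Section~\ref{sec:EP} deals with the ergodic problem, Section~\ref{sec:H} with the convergence and Section~\ref{sec:R} with its rate. The lower bounds are in Section~\ref{sec:O}. Section~\ref{sec:U} is devoted to the $\ue/\e$-equation. Section~\ref{sec:Rem} discusses the assumptions and the cases we leave open. A comparison result is proved in the Appendix.

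\section{The ergodic problem for continuous Hamiltonians}\label{sec:EP}

Our standing assumptions are the following.

\medskip
\noindent\hyp{1} $F$ is continuous in $\R^N\times\R\times\R\times\R^N$ and $\Z^{N+2}$-periodic in $(X,r,t)$.

\medskip
\noindent\hyp{2} $F\to+\infty$ as $|p|\to+\infty$, uniformly in $(X,r,t)$ and for bounded $q$.

\medskip
\noindent\hyp{3} For $i=1,\dots,m$, the restriction of $F$ to $\{q_i=0\}$ does not depend on $y_i$.

\medskip
The next one will serve only as a sufficient condition for uniqueness.

\medskip
\noindent\hyp{4} There is $C_0$ such that $F$ is $C_0$-Lipschitz in $r$ and, for each $(x,r,P)$, the function $(y,t)\mapsto F$ is locally Lipschitz with $|D_{y,t}F|\leq C_0(1+|q|+|F|)$ a.e.

\medskip
The assumptions of \cite{B} imply \hyp{1}-\hyp{4}. In this section we take $\e=1$:
\begin{equation}\label{E}
U_t+F(X,U,t,DU)=0\quad\hbox{in }\R^N\times(0,+\infty).
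\end{equation}
This equation is invariant under integer translations of $X$, $t$ and $U$.

A \emph{subsolution} is a real-valued usc function on $\R^N\times[0,+\infty)$ which is a viscosity subsolution for $t>0$ and satisfies $U\leq C_T(1+|X|)$ for $t\leq T$, for every $T$. Supersolutions are defined symmetrically. A \emph{solution with datum $u_0$} is a locally bounded function whose usc and lsc envelopes are a subsolution and a supersolution, both equal to $u_0$ at $t=0$. We use freely the stability of subsolutions under suprema and half-relaxed limits, as well as Perron's method \cite{I,Bbook}. None of these requires a comparison principle. We write $\br{\xi}=(1+|\xi|^2)^{1/2}$.

Two elementary facts will be used repeatedly. First, if $U$ is a subsolution, the viscosity inequality holds at a point $(X,T)$, $T>0$, where $U-\phi$ has a local maximum only relative to $\{t\leq T\}$. To see this, make the maximum strict, add $k(t-T)_+^2$ to $\phi$ and let $k\to\infty$. We call this the \emph{final time property}.

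Second, for $L\geq1$, let $M_L$ be an integer larger than $\max_{|P|\leq L+1}|F|$. If $g$ is $L$-Lipschitz, then $g-M_Lt$ is a subsolution, and every subsolution $U$ satisfies
\begin{equation}\label{bar}
U(\cdot,0)\leq g\quad\Longrightarrow\quad U\leq g+M_Lt .
\end{equation}
Indeed, let $\psi=g(X_0)+A(\delta^2+|X-X_0|^2)^{1/2}+M't$ with $A>L$ and $M'>\max_{|P|\leq A}|F|$. If $U-\psi$ attains its maximum over $\R^N\times[0,T]$, it does so at $t=0$, and so $U\leq\psi$. This applies when $A$ is large, and gives $U\leq g+M't$ for $t\leq T$. Thanks to this bound it then applies with $A=L+1$, which gives (\ref{bar}).

The symmetric facts hold for supersolutions. With Perron's method, they provide a solution for every uniformly continuous datum.

Given $P\in\R^N$, let $\ow_P$ be the supremum of all subsolutions with $U(X,0)\leq P\cdot X$, and let $\uw_P$ be the infimum of all supersolutions with $U(X,0)\geq P\cdot X$. By (\ref{bar}) and Perron's method, both are solutions with datum $P\cdot X$. Moreover $\ow_P$ is usc, $\uw_P$ is lsc, and $\uw_P\leq\ow_P$.

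\begin{theorem}\label{thm:EP} Assume \hyp{1}-\hyp{3}.\\
(i) There are numbers $\lambda_-(P)\leq\lambda_+(P)$ such that, in $\R^N\times[0,+\infty)$,
$$|\ow_P-P\cdot X+\lambda_-(P)t|\leq K,\qquad|\uw_P-P\cdot X+\lambda_+(P)t|\leq K .$$
For $|P|\leq L$, the constant $K$ depends only on $F$ and $L$, and $|\lambda_\pm(P)|\leq M_L$.\\
(ii) The function $\lambda_-$ is lsc and the function $\lambda_+$ is usc.\\
(iii) If $F$ is independent of $r$, the equation
\begin{equation}\label{CP}
V_t+F(X,t,P+DV)=\lambda\quad\hbox{in }\R^N\times\R
\end{equation}
has a bounded periodic subsolution if and only if $\lambda\geq\lambda_-(P)$. It has a bounded periodic supersolution if and only if $\lambda\leq\lambda_+(P)$.\\
(iv) If \hyp{4} holds, then $\ow_P=\uw_P$ is a continuous function $w_P$, and $\lambda_-=\lambda_+$.
\end{theorem}

By (iii), the equality $\lambda_-=\lambda_+$ is the uniqueness of the ergodic constant in the sense of \cite[Theorem 1.1]{B}. The idea of controlling the $y$-direction by monotonicity, separately from the others, comes from \cite{IM,B}, and Step 5 is the classical rotation number argument. The new points are that extremality can replace comparison throughout, and that Steps 3 and 4 need no growth rate for $F$.

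\medskip
\pf Let $|P|\leq L$ and $M=M_L$. We write $w$ for either of $\ow=\ow_P$ and $\uw=\uw_P$, and we set $v=w-P\cdot X$. Then $|v|\leq Mt$.

\step{1} If $k\in\Z^N$, then $\ow(X+k,t)-\lceil P\cdot k\rceil$ competes in the definition of $\ow$, and $\uw(X+k,t)-\lfloor P\cdot k\rfloor$ competes in that of $\uw$. Using both $k$ and $-k$, we get
\begin{equation}\label{lat}
|v(X+k,t)-v(X,t)|\leq1 .
\end{equation}
Next, if $k\geq1$, $a$ and $b$ are integers, we claim that
\begin{equation}\label{restart}
a\leq v(\cdot,k)\leq b\quad\Longrightarrow\quad a\leq v(X,t+k)-v(X,t)\leq b\quad\hbox{for all }X,\ t\geq0 .
\end{equation}
Take $w=\ow$, the other case being symmetric. The upper bound holds because $\ow(X,t+k)-b$ is a competitor. For the lower bound, consider the function equal to $\ow(X,t)$ for $t\leq k$ and to $\ow(X,t-k)+a$ for $t>k$. It is usc since $P\cdot X+a\leq\ow(X,k)$, and it is a subsolution at $t=k$ by the final time property. Hence it lies below $\ow$, which proves (\ref{restart}). In particular $|v(X,t+1)-v(X,t)|\leq M$.

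\step{2} We show that $w$ is monotone in each $y_i$. Let $e_i$ be the corresponding unit vector. We suppose $q_i\geq0$; otherwise replace $e_i$ by $-e_i$. Set
$$W(X,t)=\max_{0\leq s\leq1}\ow(X-se_i,t).$$
This function is usc and $W(X,0)\leq P\cdot X$. Let $\phi$ touch $W$ from above at $(X,t)$, $t>0$, and let $s$ achieve the maximum there. Then $\phi$ also touches $\ow(\cdot-se_i,\cdot)$ from above, so
$$\phi_t+F(X-se_i,W,t,D\phi)\leq0\quad\hbox{at }(X,t).$$
If $s\in\{0,1\}$, we can replace $X-se_i$ by $X$ by periodicity. If $0<s<1$, then $W(X+he_i,t)\geq W(X,t)$ for small $|h|$. Thus $\phi_{y_i}=0$, and \hyp{3} allows the same replacement. So $W$ is a subsolution and $W\leq\ow$, which means that $\ow$ is nondecreasing in $y_i$. For $\uw$, use $\min_{0\leq s\leq1}\uw(X+se_i,t)$.

Together with (\ref{lat}), monotonicity gives
\begin{equation}\label{oscy}
|v(x,y,t)-v(x,y',t)|\leq K_1:=m(1+L)\quad\hbox{for all }x,y,y',t .
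\end{equation}

\step{3} Fix $Z_0=(x_0,y_0,t_0)$ and set $a=v(Z_0)+K_1+1$. By \hyp{1}-\hyp{2}, there is $C_1>0$ such that $C_1+F(\cdot,\cdot,\cdot,(p',q'))>0$ for all $p'$ and all $|q'|\leq L+1$. We claim that
\begin{equation}\label{forw}
v(x_0,y,t)\leq a+C_1(t-t_0)\quad\hbox{for all }y\hbox{ and }t\geq t_0 .
\end{equation}

For $w=\ow$, consider $v-a-C_1(t-t_0)-\delta\br{y}-k|x-x_0|^2$ on $\R^N\times[t_0,T]$, where $0<\delta<1$. It attains its maximum, and by the choice of $C_1$ it does so at $t=t_0$. By (\ref{oscy}) and upper semicontinuity, it is negative on $\{t=t_0\}$ when $k$ is large. Taking $x=x_0$ and letting $\delta\to0$ gives (\ref{forw}).

For $w=\uw$, let $\psi=P\cdot X+a+C_1(t-t_0)$ on the closed set $S=\{x=x_0,\ t\geq t_0\}$, and $\psi=+\infty$ elsewhere. The function $\min(\uw,\psi)$ is lsc. By (\ref{oscy}), it differs from $\uw$ only at points of $S$ with $t>t_0$. A test function touching it from below at such a point has $\phi_t=C_1$ and $D_y\phi=q$, so it satisfies the supersolution inequality. At any other point, the test function touches $\uw$. Hence $\min(\uw,\psi)$ is a competitor, and $\uw\leq\psi$. This is (\ref{forw}).

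For $t<t_0$, we apply (\ref{forw}) at time $t+\lceil t_0-t\rceil$ and come back by Step 1. Altogether, there is $K_2>M$, depending only on $K_1$, $C_1$ and $M$, such that
\begin{equation}\label{slice}
v(x_0,y,t)<v(Z_0)+K_2\br{t-t_0}\quad\hbox{for all }y\hbox{ and }t\geq0 .
\end{equation}

\step{4} By \hyp{2}, choose $A>L$ such that $F\geq K_2$ when $|p'|\geq A-L$ and $|q'|\leq L+1$. Set
$$\psi=P\cdot X+v(Z_0)+K_2\br{t-t_0}+A|x-x_0|+\br{y-y_0}.$$
In $\{x\neq x_0\}$, this function is smooth and $\psi_t+F(X,r,t,D\psi)>0$ for every $r$. On $\{x=x_0\}$ we have $\psi>w$ by (\ref{slice}). Since $K_2>M$ and $|v|\leq Mt$, we also have $\psi>w$ at $t=0$, and $\psi-w\to+\infty$ at infinity.

Therefore $\ow-\psi$ cannot have a positive maximum, while $\min(\uw,\psi)$ is a competitor for $\uw$. In both cases $w\leq\psi$. We use this at $t=t_0$ on a unit cube containing $(x_0,y_0)$, and then apply (\ref{lat}). Since $Z_0$ is arbitrary,
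$$\sup v(\cdot,t)-\inf v(\cdot,t)\leq K_3\quad\hbox{for all }t\geq0,$$
where $K_3$ depends only on $F$ and $L$.

\step{5} Let $a_k=\lfloor\inf v(\cdot,k)\rfloor$ and $b_k=\lceil\sup v(\cdot,k)\rceil$. By (\ref{restart}), $(a_k)$ is superadditive and $(b_k)$ is subadditive. Also $b_k-a_k\leq K_3+2$. By Fekete's lemma, $a_k/k$ and $b_k/k$ have a common limit $-\lambda$, with $a_k\leq-\lambda k\leq b_k$ and $|\lambda|\leq M$. Using (\ref{restart}) again, we get $|v+\lambda t|\leq K_3+2+2M$. This proves (i), the inequality $\lambda_-\leq\lambda_+$ being a consequence of $\uw\leq\ow$.

\step{6} Suppose that $P_k\to P$ and $\lambda_-(P_k)\to\mu$. The upper half-relaxed limit of $\ow_{P_k}$ is a competitor for $\ow_P$, and it is at least $P\cdot X-\mu t-K$. Hence $\lambda_-(P)\leq\mu$. The argument for $\lambda_+$ is symmetric, and (ii) follows.

If $F$ is independent of $r$, no rounding is needed in Step 1, so $v$ is periodic in $X$. For $w=\ow$, the upper half-relaxed limit of $v(X,t+k)+\lambda_-(P)(t+k)$, as the integer $k$ tends to $+\infty$, is a bounded periodic subsolution of (\ref{CP}) for all $\lambda\geq\lambda_-(P)$. Conversely, if $V$ is a bounded subsolution of (\ref{CP}), then $P\cdot X+V-\sup V-\lambda t\leq\ow$, which forces $\lambda\geq\lambda_-(P)$. Supersolutions are treated in the same way, and this gives (iii). Finally, (iv) follows from the comparison result of the Appendix.

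\section{A necessary and sufficient condition for homogenization}\label{sec:H}

When $\lambda_-=\lambda_+$ in $\R^N$, we denote this function by $\Fb$. It is continuous by Theorem~\ref{thm:EP} (ii). It is then classical that, for uniformly continuous $u_0$, the problem
\begin{equation}\label{Eb}
u_t+\Fb(Du)=0\quad\hbox{in }\R^N\times(0,+\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
has a unique uniformly continuous solution, and that $u_0\mapsto u$ is a contraction for the sup norm. If $u_0$ is $L$-Lipschitz, then $u$ is $L$-Lipschitz in $X$ and $M_L$-Lipschitz in $t$.

We first reduce the error estimate to a property of almost planar data. That planar data govern homogenization was already observed in \cite{LPV}. Fix $L\geq1$ and set
$$g_R(X)=\min(|X|^2/R,\ 2L|X|).$$
Let $\tau\geq1$ be an integer, $R\geq\tau^2$ and $B\geq1$. We call $(\tau,R,B)$ \emph{admissible} if, for all $|P|\leq L$, all subsolutions $U$ and all supersolutions $V$ of (\ref{E}),
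\begin{align*}
U(\cdot,0)\leq P\cdot X+g_R\ &\Longrightarrow\ U(\cdot,\tau)\leq-\tau\Fb(P)+B\ \hbox{ in }[0,1]^N,\\
V(\cdot,0)\geq P\cdot X-g_R\ &\Longrightarrow\ V(\cdot,\tau)\geq-\tau\Fb(P)-B\ \hbox{ in }[0,1]^N.
\end{align*}

\begin{Lemma}\label{lem:it} Assume \hyp{1}-\hyp{3} and $\lambda_-=\lambda_+$. Let $(\tau,R,B)$ be admissible and let $u_0$ be $L$-Lipschitz. Then every subsolution $\ue$ of the equation in (\ref{Ee}) with $\ue(\cdot,0)\leq u_0$ satisfies
$$\ue(X,t)-u(X,t)\leq C\left(\e R+Bt/\tau\right),$$
where $C$ depends only on $F$ and $L$. The symmetric bound holds for supersolutions.
\end{Lemma}

\pf By scaling we may take $\e=1$, and we write $U$ for the subsolution. Let $M=M_L$, $\Lambda=L+M$ and, for $Z=(X,t)$,
$$W(Z)=\min_{Z'\in\R^N\times[0,+\infty)}\Big\{u(Z')+\frac{|Z-Z'|^2}{2R}\Big\},\qquad e(t)=\sup_X\,(U-W)(X,t).$$
The function $W$ is $L$-Lipschitz in $X$ and $u-\Lambda^2R/2\leq W\leq u$. The minimizers satisfy $|Z-Z'|\leq2\Lambda R$. By (\ref{bar}), $e(t)$ is finite, and $e(t)\leq CR$ for $t\leq2\Lambda R$.

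Let $t_0\geq0$ be an integer with $t_0+\tau>2\Lambda R$, and let $Z_1=(X_1,t_0+\tau)$. After an integer translation, we may assume that $X_1\in[0,1]^N$. A minimizer $Z'$ for $W(Z_1)$ lies in $\{t>0\}$, and $(P,\sigma):=(Z_1-Z')/R$ belongs to the subdifferential of $u$ at $Z'$. Therefore $|P|\leq L$ and $\sigma+\Fb(P)\geq0$. Using $Z'$ as a competitor, we also have
$$W(Z)\leq W(Z_1)+(P,\sigma)\cdot(Z-Z_1)+|Z-Z_1|^2/(2R)\quad\hbox{for all }Z .$$
Set $h=W(Z_1)+\tau\Fb(P)+1/2$. Since $R\geq\tau^2$, it follows that
$$W(X,t_0)\leq h+P\cdot(X-X_1)+|X-X_1|^2/(2R).$$
In particular $W(X_1,t_0)\leq h$, so the last term can also be replaced by $2L|X-X_1|$. Consequently
$$U(X,t_0)\leq e(t_0)+h+C+P\cdot X+g_R(X).$$
We apply admissibility to the subsolution $U(X,t_0+t)-\lceil e(t_0)+h+C\rceil$. This gives $U(Z_1)\leq W(Z_1)+e(t_0)+B+C+2$. Since $X_1$ is arbitrary, $e(t_0+\tau)\leq e(t_0)+CB$ with a new constant $C$.

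By induction, $e(l\tau)\leq C(R+Bl)$ for all integers $l\geq0$. For $l\tau\leq t\leq(l+1)\tau$, (\ref{bar}) gives $U-u\leq e(l\tau)+2M\tau$, and we conclude because $\tau\leq R$. For supersolutions one uses the sup-convolution of $u$ instead.

\medskip
We can now state the homogenization result.

\begin{theorem}\label{thm:H} Under \hyp{1}-\hyp{3}, the following are equivalent.\\
(a) $\lambda_-=\lambda_+$ in $\R^N$.\\
(b) For each uniformly continuous $u_0$, all families $(\ue)_\e$ of solutions of (\ref{Ee}) converge locally uniformly to one and the same function $u$.\\
In that case $u$ is the solution of (\ref{Eb}), and the convergence is uniform in $\R^N\times[0,T]$ for every $T$. These properties hold whenever (\ref{E}) has a unique solution for each linear datum, and in particular under \hyp{4}.
\end{theorem}

\pf The functions $\e\ow_P(X/\e,t/\e)$ and $\e\uw_P(X/\e,t/\e)$ solve (\ref{Ee}) with $u_0=P\cdot X$. Thus (b) implies (a). Uniqueness for linear data gives $\ow_P=\uw_P$, so it also implies (a).

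Assume (a), fix $L$ and set $B=K+L\sqrt N+1$. We claim that, for each $\tau$, the triple $(\tau,R,B)$ is admissible for some $R$. Suppose for instance that the first implication fails along a sequence $R_k\to\infty$. Then there are $P_k\to P$, points $X_k\to X_*$ of $[0,1]^N$ and subsolutions $U_k$ such that
$$U_k(\cdot,0)\leq P_k\cdot X+g_{R_k},\qquad U_k(X_k,\tau)>-\tau\Fb(P_k)+B .$$
By (\ref{bar}), $U_k\leq P_k\cdot X+g_{R_k}+M_{5L}t$. Hence the upper half-relaxed limit of $\max(U_k,P_k\cdot X-M_Lt)$ is a competitor for $\ow_P$. We obtain $\ow_P(X_*,\tau)\geq-\tau\Fb(P)+B$, which contradicts Theorem~\ref{thm:EP} (i). The second implication is proved in the same way with $\uw_P$.

If $u_0$ is Lipschitz continuous, we apply Lemma~\ref{lem:it} and let $\e\to0$, then $\tau\to\infty$. If $u_0$ is only uniformly continuous, we apply the two halves of the lemma to Lipschitz data lying above and below $u_0$ and uniformly close to it.

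\section{The rate of convergence}\label{sec:R}

By a \emph{modulus} we mean a continuous nondecreasing function $\omega$ on $[0,+\infty)$ which is concave on $[0,1]$, with $\omega(0)=0$ and $\omega(s)=s$ for $s\geq1$. For $0<\delta\leq1$ and $s\geq0$, it satisfies $\delta\leq\omega(\delta)\leq1$ and $\omega(s)\leq\omega(\delta)(1+s/\delta)$. We set
$$E_\omega(\e,t)=\inf_{0<\delta\leq1}\Big(\frac{\e}{\delta^2}+t\,\omega(\delta)\Big).$$
No uniform gradient bound is available, so the assumption on the $P$-dependence is a global one.

\medskip
\noindent\hyp{5} Either $F$ is independent of $r$, or $F$ is $C_0$-Lipschitz in $r$ and $\omega(s)=s$. Moreover, for $\theta=0$ or for a sequence of $\theta>0$ tending to $0$, there is $C_\theta$ such that
$$F\big(X,r,t,(1-\theta s)P+se\big)\leq(1-\theta s)F(X,r,t,P)+C_\theta\,\omega(s)$$
for all $(X,r,t,P)$, all $|e|\leq1$ and all $s\geq0$ with $\theta s\leq1$.

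\medskip
For $\theta=0$, the inequality says that $F$ has the modulus of continuity $C\omega$ in $P$. Positive values of $\theta$ allow superlinear growth. Indeed, the inequality holds with $\omega(s)=s$ and every $\theta>0$ for three kinds of functions of $P$: convex ones, Lipschitz ones which are homogeneous of degree $1$, and Lipschitz ones with compact support. For a given $\theta$, it is preserved by finite sums, maxima and minima. This covers (\ref{model}), and also the model Hamiltonian $a|p|^\beta+b|q|-f$, $\beta\geq1$, of \cite{B}.

\begin{theorem}\label{thm:R} Assume \hyp{1}-\hyp{3}, \hyp{5} and $\lambda_-=\lambda_+$ (for instance \hyp{4}). If $u_0$ is $L$-Lipschitz, every solution of (\ref{Ee}) satisfies
$$|\ue(X,t)-u(X,t)|\leq C\,E_\omega(\e,t)\quad\hbox{for all }X\in\R^N,\ t\geq0,\ \e>0,$$
where $C$ depends only on $F$, $L$ and the constants in \hyp{5}. If $\omega(s)=s^\gamma$ on $[0,1]$ with $0<\gamma\leq1$, then
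$$|\ue(X,t)-u(X,t)|\leq C\,\e^{\frac{\gamma}{2+\gamma}}\,t^{\frac2{2+\gamma}} .$$
\end{theorem}

The proof rests on a change of unknown which makes the data far from the origin harmless. It plays the role of the finite speed of propagation, which may fail under \hyp{5}.

\medskip
\pf We may assume $L\geq1$. Fix $\theta$ as in \hyp{5} with $6\theta L\leq1$, and let $0<\delta\leq1$. If $F$ is independent of $r$, set $\eta=C_\theta\omega(\delta)$ and $C_0=0$. Otherwise set $\eta=0$. In both cases, with $c_1=C_\theta\omega(\delta)/\delta$,
$$C_\theta\omega(s)\leq\eta+c_1s\quad\hbox{for all }s\geq0,\qquad\theta\eta\leq c_1 .$$

\step{1} Let $c=C_0+2c_1$. For a constant $b\geq2$ to be chosen, set
$$h(X,t,r)=\exp\big(\theta r+\br X+ct-b\big),\qquad\Theta(X,t,r)=r+h(X,t,r).$$
The map $r\mapsto\Theta(X,t,r)$ is an increasing diffeomorphism of $\R$. Let $\phi$ and $\Phi$ be $C^1$ functions related by $\Phi=\Theta(X,t,\phi)$. Write $h=h(X,t,\phi)$, $\mu=1/(1+\theta h)$ and $s=\mu h$, so that $\mu=1-\theta s$. Then
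$$D\phi=\mu D\Phi-sD\br X,\qquad\phi_t=\mu\Phi_t-cs .$$
We apply \hyp{5}, and then replace $\phi$ by $\Phi=\phi+h$ in the $r$-variable, which costs $\mu C_0h=C_0s$. Since $C_0s-cs+C_\theta\omega(s)\leq\eta-c_1s\leq\mu\eta$, we obtain
$$\phi_t+F(X,\phi,t,D\phi)\leq\mu\big[\Phi_t+F(X,\Phi,t,D\Phi)+\eta\big].$$
Recall that $0<\mu\leq1$, and that $\eta=0$ if $F$ depends on $r$. Applying the inequality to test functions gives two conclusions. If $U$ is a subsolution of (\ref{E}) and $\widetilde U$ is defined by $U=\Theta(X,t,\widetilde U)$, then $\widetilde U-\eta t$ is a subsolution. If $V$ is a supersolution, then so is $\Theta(X,t,V)+\eta t$. The growth conditions are preserved because $h>0$.

\step{2} Let $R=16b^2$. Then
$$g_R(X)\leq1+e^{|X|/2-b}.$$
This is clear for $|X|\leq4b$. For $|X|>4b$, it follows from $e^{|X|/2-b}\geq e^{|X|/4}\geq|X|^2/32$. If $|P|\leq L$, then $\theta(|P\cdot X|+g_R)\leq|X|/2$, and therefore
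$$\Theta(X,0,P\cdot X+1)\geq P\cdot X+g_R,\qquad\Theta(X,0,P\cdot X-g_R)\geq P\cdot X-1 .$$
Let $U$ and $V$ be as in the definition of admissibility. Step 1 and the definitions of $\ow_P$ and $\uw_P$ yield
\begin{equation}\label{loc}
U\leq\Theta(X,t,\ow_P+1+\eta t),\qquad\Theta(X,t,V)\geq\uw_P-1-\eta t .
\end{equation}

\step{3} Take $\tau=\lceil1/\omega(\delta)\rceil$ and $B=L\sqrt N+K+2C_\theta+2$. Then $\tau\leq2/\delta$, $\eta\tau\leq2C_\theta$ and $c\tau\leq(2C_0+4C_\theta)/\delta$. We choose
$$b=M_L\tau+B+\sqrt{1+N}+c\tau .$$
Thus $\tau^2\leq R\leq C/\delta^2$, and $h(X,\tau,r)\leq1$ for $X\in[0,1]^N$ and $r\leq M_L\tau+B$.

Let $r_\pm=-\tau\Fb(P)\pm(B-1)$ and $X\in[0,1]^N$. By (\ref{loc}) and Theorem~\ref{thm:EP} (i),
$$U(X,\tau)\leq\Theta(X,\tau,r_+)\leq r_++1,\qquad\Theta(X,\tau,V(X,\tau))\geq r_-\geq\Theta(X,\tau,r_--1).$$
Hence $(\tau,R,B)$ is admissible. Lemma~\ref{lem:it} gives $|\ue-u|\leq C(\e\delta^{-2}+t\omega(\delta))$, which is the first estimate. For the second one, take $\delta=(\e/t)^{1/(2+\gamma)}$ if $t\geq\e$, and use $|\ue-u|\leq2M_Lt$ if $t\leq\e$.

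\section{Optimality of the rate}\label{sec:O}

\begin{theorem}\label{thm:O} Let $n\geq1$ and $m\geq0$ with $N=n+m\geq2$, and let $\omega$ be any modulus. There are a Hamiltonian $F(X,t,P)$ satisfying \hyp{1}-\hyp{5} with $\theta=0$, a Lipschitz datum $u_0$ and constants $c,C>0$ such that
\begin{equation}\label{low}
\ue(0,t)-u(0,t)\geq c\,E_\omega(\e,t)-C\e\quad\hbox{for all }\e,t>0 .
\end{equation}
For $m=1$, this Hamiltonian satisfies all the assumptions of \cite[Theorem 2.1]{B}.
\end{theorem}

For $\omega(s)=s$, we have $E_\omega(\e,t)\geq\e^{1/3}t^{2/3}$. If in addition $N\geq3$, a lower bound of order $\e^{1/3}$ is already in the work described in \cite{LWZ}. Our claim of novelty concerns $N=2$ and the other moduli, and parts of the construction may overlap with that work. Note also that $E_\omega(\e,1)\geq\omega(\sqrt\e)$ for $\e\leq1$. So the convergence can be arbitrarily slow for the Hamiltonians of \cite{B}.

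The Hamiltonian describes a game with two modes. For each slope, at least one mode is free of charge, but the free mode alternates rapidly with the slope, and changing mode has a fixed cost. This was suggested by the regret bounds for online optimization with limited switching \cite{CYLK}.

For each integer $k\geq0$, let $J_k$ be the largest integer $J\geq1$ with $\omega(1/J)\geq2^{-k}$. For $|j|\leq J_k$, set $Q_{j,k}=(2^{-k},j/J_k)\in[-1,1]^2$ and
$$f_{j,k}(a,b)=2^{-k}\big(1-2^{k+2}|a-2^{-k}|-2J_k|b-j/J_k|\big)_+ .$$
The sets $\{f_{j,k}>0\}$ are pairwise disjoint. Let $f_+$ be the supremum of all the $f_{j,k}$ with $j$ even, and $f_-$ the supremum of those with $j$ odd. Then
$$0\leq f_\pm\leq1,\qquad f_+f_-=0,\qquad f_\pm(Q_{j,k})=2^{-k}\ \hbox{ if }(-1)^j=\pm1 .$$
The functions $f_\pm$ have compact support and are $4$-Lipschitz in $a$. They have the modulus $2\omega$ in $b$, because $2^{-k}\min(1,J_ks)\leq\omega(s)$.

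From now on, $X_i$ and $P_i$ denote the coordinates of $X$ and $P$.

\begin{Lemma}\label{lem:low} Let $F$ be independent of $r$ and satisfy \hyp{1}-\hyp{4}. Identify $\R^2$ with a coordinate plane of $\R^N$, and suppose that\\
(a) $\Fb=0$ on $[-1,1]^2$;\\
(b) for each $P=Q_{j,k}$, the function $w_P(X,2^{k+6})-P\cdot X$ is nonnegative, and it is at least $1$ where $(-1)^j\cos2\pi X_1\geq0$.\\
Then (\ref{low}) holds for $u_0(X)=\max_{P\in[-1,1]^2}P\cdot X$.
\end{Lemma}

\pf By (a), $u(\cdot,t)=u_0$ for all $t$. Since $u_0$ is homogeneous of degree $1$, it is enough to treat $\e=1$, and we call the solution $U$. Fix $k$, and write $J=J_k$, $\tau=2^{k+6}$ and $Q_j=Q_{j,k}$. We claim that
\begin{equation}\label{ind}
U(X,l\tau)\geq Q_j\cdot X+a_l(j),\qquad a_l(j):=\frac l2\Big(1-\frac{j^2}{J^2}\Big),
\end{equation}
for all $X$, all $|j|\leq J$ and all integers $0\leq l\leq J^2$.

This holds for $l=0$. Assume it for some $l<J^2$. By comparison and (b), we have $U(X,(l+1)\tau)\geq Q_j\cdot X+a_l(j)$, with an additional $1$ where $(-1)^j\cos2\pi X_1\geq0$. This proves the claim for $l+1$ at those points, and everywhere if $|j|=J$. In the remaining case, the additional $1$ is available for both $j-1$ and $j+1$. Averaging these two inequalities gives
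$$U(X,(l+1)\tau)\geq Q_j\cdot X+a_l(j)-\frac l{2J^2}+1\geq Q_j\cdot X+a_{l+1}(j),$$
and (\ref{ind}) is proved. Taking $j=0$ and using comparison, (a) and Theorem~\ref{thm:EP}, we get $U(0,t)\geq l/2-K$ for all $t\geq l\tau$.

For $t\leq1$, (\ref{low}) follows from (\ref{bar}). For $t>1$, choose $\delta\in(0,1)$ with $\delta^{-2}=t\omega(\delta)$, so that $E_\omega(1,t)\leq2\delta^{-2}$. Choose $k$ with $\omega(\delta)/4<2^{-k}\leq\omega(\delta)/2$. Since $\omega(1/\lceil1/\delta\rceil)\geq\omega(\delta)/2$, we have $J_k\geq1/\delta$. The integer $l=\lfloor\delta^{-2}/256\rfloor$ then satisfies $l\leq J_k^2$ and $l2^{k+6}\leq t$. This gives (\ref{low}).

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:O}: }Both modes have to detect both components of the slope, although two disjoint periodic networks cannot both span the plane. We therefore store the modes on the lattices $\Z^2$ and $(\frac12,\frac12)+\Z^2$, and we rebuild planes from the stored values once in each time period. Until Step 5, all functions depend only on $(X_1,X_2,t)$.

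\step{1} We first realize an interpolation by Hamilton-Jacobi flows, using the double convolution of Lasry \& Lions \cite{LL}. Let $d(\xi)={\rm dist}(\xi,\Z)$ and $\beta=d(1-d)$. For a function $\varphi$ on $\R$ and $a\in\R$, set
$$T^-\varphi(\xi)=\min_{|z|\leq1}\{\varphi(\xi+z)+z^2\},\qquad T^+\varphi(\xi)=\max_{|z|\leq1}\{\varphi(\xi+z)-z^2\},$$
$$I_a\varphi=T^+T^-\big(\varphi+33\,d(\cdot-a)\big)-\beta(\cdot-a).$$
We claim that, for any affine function $\ell$ whose slope $\rho$ lies in $[-1,1]$,
\begin{equation}\label{int}
\varphi\leq\ell\hbox{ on }a+\Z\ \Longrightarrow\ I_a\varphi\leq\ell,\qquad\quad
\varphi\geq\ell-32\,d(\cdot-a)\ \Longrightarrow\ I_a\varphi\geq\ell .
\end{equation}
We may assume that $a=0$ and $\ell(\xi)=\rho\xi$. Let
$$\psi(\xi)=\min_{i\in\Z}\{\rho i+(\xi-i)^2\}=\rho\xi-\rho^2/4+d(\xi-\rho/2)^2 .$$
The minimum is attained with $|\xi-i|\leq1$. If $z\in[i,i+1]$, a convex combination of the terms of indices $i$ and $i+1$ gives
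$$\psi(\xi)\leq\rho z+\beta(z)+(\xi-z)^2\quad\hbox{for all }\xi .$$
Equality holds at $\xi=i+(1+\rho)/2$, which is within distance $1$ of $z$. Hence $T^+\psi=\ell+\beta$. Under the first hypothesis in (\ref{int}), $T^-(\varphi+33d)\leq\psi$. Under the second one, $\varphi+33d\geq\ell+\beta$, so $T^-(\varphi+33d)\geq\psi$. This proves (\ref{int}).

In particular, if $s$ is $1$-periodic and $32$-Lipschitz, then $I_a(\ell+s)=\ell+s(a)$.

\step{2} Let $\sigma$ be the $2$-Lipschitz function which vanishes on $[-\frac18,\frac18]$ and satisfies $\sigma(\xi+\frac12)=\sigma(\xi)+\frac12$. Let $\chi$ be a periodic Lipschitz function with values in $[0,1]$, equal to $1$ where $d\leq\frac18$ and to $0$ where $d\geq\frac38$. We define an operator $S$ on Lipschitz functions by performing successively the following operations.

\smallskip
(A) On each line $\{X_2=\hbox{const.}\}$, apply $I_{\sigma(X_2)}$.

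(B) On each line $\{X_1=\hbox{const.}\}$, apply $I_{\sigma(X_1)}$.

(C) Solve $64\,U_t=\chi(X_1)f_+(DU)+(1-\chi(X_1))f_-(DU)$ for one unit of time.

(D) Add $16\,{\rm dist}(X_1,\frac12\Z)$.

\smallskip
Adding a periodic function $g$ is the time-one map of the Hamiltonian $-g(X)$. By the Hopf-Lax formula, $T^\mp$ acting on $X_i$ is the time-one map of the Hamiltonian $\pm\max_{|z|\leq1}(P_iz-z^2)$. So $S$ is a composition of time-one maps of ten periodic Hamiltonians $H_1,\dots,H_{10}$. Each of them is uniformly Lipschitz in $(X,P_1)$ and has a modulus $C\omega$ in $P_2$.

Let $\alpha_i\geq0$ be smooth, $1$-periodic, of mean $1$, and supported in $(\frac{i-1}{10},\frac i{10})+\Z$. Then $S$ is the time-one map of $F_0=\sum_i\alpha_i(t)H_i(X,P)$. Since $F_0$ is uniformly Lipschitz in $X$, its solutions with $18$-Lipschitz data are $\Lambda$-Lipschitz in $X$ for $0\leq t\leq1$, for some fixed $\Lambda$. We define
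$$F(X,t,P)=\max\big\{F_0(X_1,X_2,t,P_1,P_2),\ C_2(|P|-C_3)\big\}.$$
We choose $C_2$, and then $C_3$, so large that $F=F_0$ for $|P|\leq\Lambda$, and $F=C_2(|P|-C_3)$ for $|P|$ larger than some $\Lambda'$. Then $F$ is coercive in $P$ and satisfies \hyp{1}-\hyp{5} with $m=0$ and $\theta=0$. Its time-one map is at most $S$, and it coincides with $S$ on $18$-Lipschitz data.

\step{3} Let $P\in[-1,1]^2$. Suppose that $U-P\cdot X$ is periodic and is at most $\kappa$ on $\Z^2$. By (\ref{int}), the same bound holds after (A) on the lines $\{X_2\in\Z\}$. After (B), it holds in the strips $\{d(X_1)\leq\frac18\}$. At this stage the function is below $P\cdot X+s(X_1)$, for some periodic $s$ equal to $\kappa$ in these strips.

On data of this form, (C) is a one-dimensional equation whose speed of propagation is at most $\frac1{16}$. In the strips it has the solution $P\cdot X+\kappa+tf_+(P)/64$. Since (D) adds nothing on $\Z^2$, we get $SU\leq P\cdot X+\kappa+f_+(P)/64$ on $\Z^2$.

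Iterating, we find $-\Fb(P)\leq f_+(P)/64$. The lattice $(\frac12,\frac12)+\Z^2$ gives in the same way $-\Fb(P)\leq f_-(P)/64$. As $f_+f_-=0$, we conclude that $\Fb(P)\geq0$.

\step{4} Let $P\in[-1,1]^2$ again and $\mu=f_+(P)/64$. Set $s_\kappa(\xi)=\min(\kappa,16\,d(\xi-\frac12))$, and let $0\leq\kappa\leq1-\mu$. By the last assertion of Step 1, operation (A) turns $P\cdot X+s_\kappa(X_1)$ into $P\cdot X+s_\kappa(\sigma(X_2))$, and (B) turns this into $P\cdot X+s_\kappa(\sigma(\sigma(X_1)))$.

The periodic part is now nonnegative, and equal to $\kappa$ where $d(X_1)\leq\frac18$. After (C), it is nonnegative, and equal to $\kappa+\mu$ where $d(X_1)\leq\frac1{16}$. Operation (D) adds at least $1$ where $\frac1{16}\leq d(X_1)\leq\frac14$, and it adds $16\,d(X_1-\frac12)$ where $d(X_1)\geq\frac14$. Hence
$$S\big(P\cdot X+s_\kappa(X_1)\big)\geq P\cdot X+s_{\kappa+\mu}(X_1).$$
These data are $18$-Lipschitz, so the time-one map of $F$ satisfies the same inequality.

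With $\kappa=0$, this gives $w_P(X,1)\geq P\cdot X$, and so $\Fb(P)\leq0$. Thus (a) of Lemma~\ref{lem:low} holds. If $P=Q_{j,k}$ with $j$ even, then $\mu=2^{-k-6}$, and iteration gives $w_P(X,2^{k+6})\geq P\cdot X+s_1(X_1)$. This implies (b). For odd $j$, use $f_-$ and $s_\kappa(\xi)=\min(\kappa,16\,d(\xi))$. The lemma now yields (\ref{low}).

\step{5} It remains to obtain \hyp{3} when $m\geq1$. We first exchange the coordinates $X_1$ and $X_2$, so that $F$ is Lipschitz in $q$. Let $P_*$ have all its $p$-components equal to $0$ and all its $q$-components equal to $\Lambda'+1$. We replace $F$ by $F(X,t,P-P_*)$ and $u_0$ by $u_0+P_*\cdot X$. This leaves $\ue-u$ unchanged. The new Hamiltonian is independent of $(X,t)$ as soon as some $|q_i|\leq1$. It is still uniformly Lipschitz in $(X,t,q)$ and grows linearly in $P$. Therefore \hyp{1}-\hyp{5} and (\ref{BH}) hold, and the theorem is proved.

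\section{The coercive equation with a $\ue/\e$-dependence}\label{sec:U}

When $m=0$, assumption \hyp{3} is void and our results apply without any level-set formulation. We also show that smoothness does not improve the rate, and that local regularity cannot replace \hyp{5}.

\begin{theorem}\label{thm:U} Let $m=0$.\\
(i) Let $F(x,r,t,p)$ be continuous, periodic, coercive in $p$ and uniformly Lipschitz in $r$, with $|D_tF|\leq C(1+|F|)$. Then (\ref{Ee}) homogenizes, and $w_p-p\cdot x+\Fb(p)t$ is bounded and continuous for each $p$. If \hyp{5} holds with $\omega(s)=s$ and $u_0$ is Lipschitz, then $|\ue-u|\leq C\e^{1/3}t^{2/3}$.\\
(ii) Let $n=4$. For every modulus $\omega$, there are a coercive periodic $H(x,p)$ of class $C^\infty$ and a Lipschitz datum such that (\ref{low}) holds for $F=H(x,p)+\sin2\pi r$. If $\omega(s)=s$, one can take $H$ real-analytic, with $D_pH$, $p\cdot D_pH-H$ and $D_xH/(1+|p|)$ bounded.
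\end{theorem}

In particular, the exponent obtained in \cite{AP} is optimal even among analytic Hamiltonians. (In this Lipschitz case, the finite speed of propagation allows us to make the datum bounded if we restrict to $t\leq1$.)

\medskip
\pf Part (i) is a special case of Theorems~\ref{thm:EP}, \ref{thm:H} and \ref{thm:R}. We prove (ii).

\step{1} We start from a time-independent example in $\R^3$. With $f_\pm=f_\pm(P_2,P_3)$, let
\begin{align*}
G(X_1,P)={}&|P_1|+(|P_2|-1)_++(|P_3|-1)_+-20\sin^22\pi X_1\\
&-(1+\cos2\pi X_1)f_+-(1-\cos2\pi X_1)f_- .
\end{align*}
We check the assumptions of Lemma~\ref{lem:low} in the plane $\{P_1=0\}$. Let $P\in\{0\}\times[-1,1]^2$. The function $P\cdot X$ is a stationary subsolution. The function $P\cdot X+22\,d(X_1-a)$ is a stationary supersolution, where $a=\frac12$ if $f_-=0$ and $a=0$ otherwise. This gives (a).

Let $\zeta(s)=\min(1,(1+2s)_+)$. Then $\zeta(s)\leq1+s$ on $[-1,1]$, and $\zeta$ is locally constant outside $[-\frac12,0]$. Moreover $20\sin^22\pi X_1\geq15>4\pi$ when $|\cos2\pi X_1|\leq\frac12$. Hence, for $P=(0,Q_{j,k})$, the function
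$$P\cdot X+2^{-k-6}\,t\,\zeta\big((-1)^j\cos2\pi X_1\big)$$
is a subsolution for $t\leq2^{k+6}$. This gives (b). So (\ref{low}) holds for $G$ with the datum $|X_2|+|X_3|$. Let $U$ be the corresponding solution for $\e=1$.

\step{2} Set $G_0(X_1,P,P_4)=|P_4|\big(G(X_1,P/|P_4|)+25\big)$, extended by continuity to $P_4=0$. Then $G_0\geq|P|+|P_4|$, and
$$G_0=h_0+h_1\cos2\pi X_1+h_2\sin^22\pi X_1,$$
where the $h_i$ are continuous functions of $(P,P_4)$, homogeneous of degree $1$. The function $V=U+X_4-25t$ solves $V_t+G_0(X_1,DV)=0$ in $\R^4\times(0,+\infty)$.

We define $H$ by replacing each $h_i$ with a $C^\infty$ function at uniform distance at most $\frac13$ from it. Thus $|H-G_0|\leq1$. If $\omega(s)=s$, the $h_i$ are Lipschitz, and we use their convolutions with a narrow Gaussian $\varrho$. These are analytic and Lipschitz. By Euler's identity,
$$p\cdot D(h_i*\varrho)(p)-(h_i*\varrho)(p)=\int z\cdot Dh_i(p-z)\,\varrho(z)\,dz,$$
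which is bounded. So $H$ has the stated properties.

\step{3} The equation for $V$ is geometric, so its subsolutions are preserved by usc nondecreasing changes of unknown, and its supersolutions by lsc ones. (Such staircases are also used in \cite{AP}.) Thus $\lfloor V\rfloor-\frac14$ is a subsolution and $\lceil V\rceil+\frac14$ is a supersolution for $G_0$.

At the values taken by the first function, $F=H-1\leq G_0$. At the values taken by the second one, $F=H+1\geq G_0$. They are therefore a subsolution and a supersolution for $F$. By comparison, the solution of (\ref{E}) with the homogeneous datum $|X_2|+|X_3|+X_4$ stays within $\frac54$ of $V$. After scaling, the two families differ by at most $\frac54\e$. They have the same limit, and (\ref{low}) carries over.

\section{Remarks and open questions}\label{sec:Rem}

The condition $\lambda_-=\lambda_+$ is \emph{not automatic}. For $F=|p|-|\sin\pi r|^{1/2}$, the zero datum produces the zero solution, and also a solution of $U'=|\sin\pi U|^{1/2}$ with linear growth.

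Assumption \hyp{3} \emph{cannot be dropped}, nor even replaced by the independence of $y$ on $\{q=0\}$ when $m\geq2$. For $F=|p|+q_2\sin2\pi y_1$ and $u_0=y_2$, the solution $y_2-t\sin(2\pi y_1/\e)$ does not converge.

Theorems~\ref{thm:R} and \ref{thm:O} determine the rate for the class \hyp{1}-\hyp{5} when $N\geq2$. They leave \emph{three questions} open. The first is the optimal rate for the $\ue/\e$-equation when $N=1$, where we only have the upper bound. The second is whether the lower bound holds without loss in smaller classes, such as time-independent Hamiltonians with $N=2$, or smooth Hamiltonians independent of $r$. The third is whether Theorem~\ref{thm:R} holds for a general modulus when $F$ depends on $r$.

\section*{Appendix: Comparison under (H4)}

Assume \hyp{1}, \hyp{2} and \hyp{4}. Let $U$ be a subsolution and $V$ a supersolution of (\ref{E}), with $U(\cdot,0)\leq g\leq V(\cdot,0)$ for some $L$-Lipschitz $g$. We show that $U\leq V$. As in \cite{B}, we penalize the coercive variables and the other ones at different scales.

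Let $\gamma=C_0+1$, and suppose that $m_0:=\sup_{X,\,t\leq T}e^{-\gamma t}(U-V)>0$. Write $z=(y,t)$ and $Z=(x,z)$. By (\ref{bar}),
\begin{equation}\label{ap}
U(Z)-V(Z')\leq L|X-X'|+M_L(t+t').
\end{equation}
For $0<\alpha\leq\beta\leq1$ and small $\delta>0$, the function
$$e^{-\gamma t}\big(U(Z)-V(Z')\big)-\frac{|x-x'|^2}{2\alpha}-\frac{|z-z'|^2}{2\beta}-\delta\br X$$
therefore attains its maximum $\mu(\delta,\alpha,\beta)\geq m_0/2$ over $\{t,t'\leq T\}$, at a point still denoted by $(Z,Z')$. The function $\mu$ is bounded and monotone in each parameter, and
$$|z-z'|^2/(4\beta)\leq\mu(\delta,\alpha,2\beta)-\mu(\delta,\alpha,\beta).$$
Hence $|z-z'|^2/\beta\to0$ when $\delta$, $\alpha$ and $\beta$ tend to $0$ in this order.

By (\ref{ap}), $|Z-Z'|=O(\sqrt\beta)$, and $\Delta:=U(Z)-V(Z')$ lies between $m_0/2$ and a fixed constant. It also follows that $t,t'>0$ for small $\beta$. Set
$$(p,q,a)=e^{\gamma t}\Big(\frac{x-x'}\alpha,\frac{y-y'}\beta,\frac{t-t'}\beta\Big),\qquad P=(p,q),\qquad r=U(Z).$$
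With the final time property, the viscosity inequalities are
$$\gamma\Delta+a+F(X,r,t,P+O(\delta))\leq0\leq a+F(X',r-\Delta,t',P).$$
By periodicity we may keep $(X,r)$ bounded. We let $\delta\to0$ along a subsequence. For fixed $\beta$, the quantities $q$ and $a$ are bounded independently of $\alpha$, and then so is $p$, by the first inequality and \hyp{2}. We can thus let $\alpha\to0$ along a subsequence. In the limit $x=x'$, and
$$F(x,y,r,t,P)\leq-a-(C_0+1)\Delta,\qquad F(x,y',r,t',P)\geq-a-C_0\Delta .$$
Truncate the function $(y,t)\mapsto F(x,y,r,t,P)$ at these two levels. By \hyp{4}, the truncated function is Lipschitz with constant $C(1+|q|+|a|)$. Consequently
$$m_0/2\leq\Delta\leq C\big(|z-z'|+|z-z'|^2/\beta\big),$$
which is impossible for small $\beta$.

\begin{thebibliography}{99}

\bibitem{AP} Y. Achdou and S. Patrizi, {\it Homogenization of first order equations with $u/\epsilon$-periodic Hamiltonian: rate of convergence as $\epsilon\to0$ and numerical approximation of the effective Hamiltonian}, arXiv:0912.1967.

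\bibitem{BT} M. Bardi and G. Terrone, {\it On the homogenization of some non-coercive Hamilton-Jacobi-Isaacs equations}, Commun. Pure Appl. Anal. 12 (2013), 207--236.

\bibitem{Bbook} G. Barles, {\it Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}, Springer, 1994.

\bibitem{B} G. Barles, {\it Some homogenization results for non-coercive Hamilton-Jacobi equations}, Calc. Var. Partial Differential Equations 30 (2007), 449--466; arXiv:math/0605619.

\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, {\it On the rate of convergence in homogenization of Hamilton-Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{Ca} P. Cardaliaguet, {\it Ergodicity of Hamilton-Jacobi equations with a noncoercive nonconvex Hamiltonian in $\R^2/\Z^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 837--856.

\bibitem{CYLK} L. Chen, Q. Yu, H. Lawrence and A. Karbasi, {\it Minimax regret of switching-constrained online convex optimization: no phase transition}, Advances in Neural Information Processing Systems 33 (2020).

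\bibitem{Co} W. Cooperman, {\it Slow periodic homogenization for Hamilton-Jacobi equations}, arXiv:2302.01879.

\bibitem{IM} C. Imbert and R. Monneau, {\it Homogenization of first-order equations with $(u/\e)$-periodic Hamiltonians. Part I: local equations}, Arch. Ration. Mech. Anal. 187 (2008), 49--89.

\bibitem{I} H. Ishii, {\it Perron's method for Hamilton-Jacobi equations}, Duke Math. J. 55 (1987), 369--384.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, {\it A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, {\it Homogenization of Hamilton-Jacobi equations}, unpublished, 1987.

\bibitem{LWZ} G. Liu, Z. Wang and J. Zhang, {\it Convergence rate of periodic homogenization for Hamilton-Jacobi equations with supercritical viscosity}, arXiv:2611.20638.

\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, {\it Quantitative homogenization of convex Hamilton-Jacobi equations with $u/\e$-periodic Hamiltonians}, arXiv:2507.00663.

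\bibitem{TY} H. V. Tran and Y. Yu, {\it Optimal convergence rate for periodic homogenization of convex Hamilton-Jacobi equations}, Indiana Univ. Math. J. 74 (2025), 555--573.

\end{thebibliography}
\end{document}
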